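# Homogeneous Quasi-Kähler Manifolds and Automorphisms of Lie Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invariant quasi-Kähler, or (1,2)-symplectic, structures on compact simply connected homogeneous spaces of non-zero Euler characteristic, and in particular on all generalized flag manifolds. Such a classification was known for full flag manifolds. More generally, we allow isotropy of any rank, provided that the almost complex structure is orthogonal for some normal metric. Every such quasi-Kähler manifold is a product of a Kähler flag manifold and of spaces defined by automorphisms of finite order, and we determine all of its quasi-Kähler metrics. We also show that, for almost complex structures orthogonal for the Killing form, a quasi-Kähler metric exists exactly when the truncated bracket on the (1,0)-tangent space is a nilpotent Lie bracket. As applications, we determine which spaces of maximal rank carry a quasi-Kähler structure and we classify these structures on flag domains.

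*Keywords:* Quasi-Kähler manifold, Flag manifold, Generalized symmetric space, Alcove.

*2020 Mathematics Subject Classification:* Primary 53C30; Secondary 53C15, 17B22, 17B40.

## 1. Introduction

Let $(M,g,J)$ be an almost Hermitian manifold with fundamental form $\omega=g(J\cdot,\cdot)$. It is *quasi-Kähler*, or *(1,2)-symplectic*, if
$$(d\omega)^{2,1}=0 .$$
This class contains the almost Kähler and the nearly Kähler manifolds [GH]. Holomorphic maps from Riemann surfaces to quasi-Kähler manifolds are harmonic [L], which makes the class basic to twistor theory [ES], [BR].

If $M=G/T$ is a full flag manifold, an invariant $J$ is a set $P$ containing one root from each pair $\pm\alpha$. An invariant metric is an odd function $f$ on the roots which is positive on $P$. The quasi-Kähler condition reads
$$f(\alpha)+f(\beta)+f(\gamma)=0\quad\text{whenever }\alpha+\beta+\gamma=0\text{ and }\{\alpha,\beta,\gamma\}\text{ lies in neither }P\text{ nor }-P. \tag{1.1}$$
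To classify the structures, one has to find the sets $P$ for which (1.1) has a solution positive on $P$, and then find all such solutions.

Wolf and Gray [WG] began the study of invariant quasi-Kähler and nearly Kähler structures on spaces $G/H$ with $H$ of maximal rank. They conjectured that the non-Kähler nearly Kähler ones come from automorphisms of order three. This was proved by San Martin and Silva [SS] for flag manifolds and by Butruille [Bu] in general.

Less is known about the larger quasi-Kähler class. San Martin and Negreiros [SN] solved (1.1) for $G/T$ in terms of alcoves and abelian ideals. Cohen, Negreiros and San Martin [CNS] gave a necessary condition on the rank three subsystems, which is sufficient outside types $B_l$, $F_4$, $G_2$. The extension of the classification in [SN] to generalized flag manifolds is listed as open in [GNO]. For these, Alves and da Silva [AS] expressed the quasi-Kähler condition through $\mathfrak t$-roots, and spaces with few isotropy summands are treated in [GO].

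We solve the problem for all $H$ of maximal rank, and for many other $H$. Call an invariant almost complex structure on $G/H$ *normal* if it is orthogonal for the metric induced by some invariant inner product $B$ on $\mathfrak g$. This is automatic if $H$ has maximal rank, that is, if the Euler characteristic is non-zero. It is also automatic if the isotropy representation is multiplicity free. The metric $g$ itself is not assumed to be normal. We do not classify non-normal structures; see Remark 4.6.

Our models come from an automorphism $\sigma$ of $\mathfrak g$ with fixed algebra $\mathfrak h$. The (1,0)-space is spanned by the eigenspaces of $\sigma$ in the open upper half-plane, together with half of the $(-1)$-eigenspace. Now deform $\sigma$ to an automorphism $\tau$ without changing the fixed algebra. The metric is $sB$ on the (1,0)-vectors on which $\tau$ acts by $e^{2\pi is}$, $0<s<1$. Theorem 4.4 shows that every quasi-Kähler structure with normal $J$ is a product of a Kähler flag manifold and of rescaled models of this kind.

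That the models are quasi-Kähler is easy. For order three this is due to Gray [G], and closely related forms occur in integrable sigma models [Y], [Kh]. Our contribution is the converse, and its proof uses neither roots nor the results of [SN]. We split the (3,0)-part of the Cartan 3-form into orthogonal blocks and prove that the orthogonal complement of each block is a subalgebra. Distinct blocks then generate commuting ideals, and on each ideal the metric exponentiates to the automorphism $\tau$. A trace identity gives an explicit formula for $\sigma$.

The paper is arranged as follows. Section 2 fixes notation and constructs the models. Section 3 studies the blocks, and Section 4 proves the classification. In Section 5 we characterize the structures $J$ that admit a quasi-Kähler metric by a nilpotency condition valid in every type. Section 6 treats isotropy of maximal rank. There we restate the classification in terms of alcoves (Theorem 6.1). We show that, for simple $G$, the pair $(E_8,4A_2)$ is the only one with an invariant almost complex structure and no invariant quasi-Kähler structure (Theorem 6.4). We also solve the corresponding problem for non-compact simple groups (Theorem 6.5). Section 7 contains a count.

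## 2. Preliminaries

### 2.1. Invariant almost Hermitian structures

Let $G$ be a compact, connected, simply connected Lie group, $H$ a closed connected subgroup, and $M=G/H$. Let $\mathfrak z$ be the centre of $\mathfrak h$. Fix an invariant inner product $B$ on $\mathfrak g$ and put $\mathfrak m=\mathfrak h^\perp$. An invariant almost complex structure is an $H$-invariant complex structure $J$ on $\mathfrak m$. We extend it by zero on $\mathfrak h$.

**Lemma 2.1.** *If $H$ has maximal rank, or if $\mathfrak m$ is a sum of pairwise inequivalent irreducible real $H$-modules, then every invariant $J$ is $B$-orthogonal.*

*Proof.* In the second case the summands are mutually orthogonal and $J$-stable. On each of them $B(J\cdot,J\cdot)$ is a positive multiple of $B$, and $J^2=-1$ forces the multiple to be $1$. In the first case, apply this argument to a maximal torus of $H$. ∎

From now on $J$ is $B$-orthogonal. Extend $B$ bilinearly to $\mathfrak g_{\mathbb C}$. Orthogonality of complex subspaces refers to the Hermitian product $(X,Y)=B(X,\bar Y)$. Let $V$ be the $i$-eigenspace of $J$. Then
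$$\mathfrak g_{\mathbb C}=\mathfrak h_{\mathbb C}\oplus V\oplus\bar V,\qquad B(V,V)=0,\qquad[\mathfrak h,V]\subseteq V .$$
The letters $x,y,z,w$ denote elements of $V$. The bracket $[x,y]$ has no $\mathfrak h_{\mathbb C}$-component, so we may write
$$[x,y]=x\circ y+N(x,y),\qquad x\circ y\in V,\quad N(x,y)\in\bar V .$$
We call $\circ$ the *truncated bracket* and put $L_xy=x\circ y$. The structure $J$ is integrable if and only if $N=0$.

For an endomorphism $T$ and a form $\alpha$, put $(T\alpha)(X_1,\dots,X_k)=\sum_j\alpha(X_1,\dots,TX_j,\dots,X_k)$. The Cartan form $\varphi(X,Y,Z)=B([X,Y],Z)$ decomposes as
$$\varphi=\psi+\chi+\eta+\bar\chi+\bar\psi .$$
Here $\psi$ and $\chi$ are the parts of type $(3,0)$ and $(2,1)$ on $\mathfrak m$, and $\eta$ collects the terms with an argument in $\mathfrak h$. The operator $J$ acts on the five summands by $3i,\ i,\ 0,\ -i,\ -3i$. We also put
$$\rho=i(\psi-\bar\psi).$$

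**Definition 2.2.** A skew-symmetric endomorphism $D$ of $\mathfrak g$ is *admissible* if it vanishes on $\mathfrak h$, commutes with $J$ and with $\operatorname{ad}\mathfrak h$, and satisfies $D\chi=0$. Its *weights* are the real numbers $\lambda$ such that $i\lambda$ is an eigenvalue on $V$. It is *positive* if all its weights are positive.

The condition $D\chi=0$ says that $D$ is a derivation of $\circ$. For $\xi\in\mathfrak z$, the operator $\operatorname{ad}\xi$ is admissible, annihilates $\varphi$, and commutes with every admissible operator.

**Proposition 2.3.**

(i) *The formula $\omega=B(D\cdot,\cdot)$ is a bijection between the invariant quasi-Kähler metrics on $(M,J)$ and the positive admissible operators.*

(ii) *If $D$ is admissible, then $D\eta=0$. If moreover $D\psi=i\psi$, or equivalently $D\varphi=\rho$, then $\exp(2\pi D)$ is an automorphism of $\mathfrak g$.*

*Proof.* Since $J$ is orthogonal, the invariant Hermitian metrics correspond to the positive operators that satisfy all conditions of Definition 2.2 except possibly $D\chi=0$. Write $\mathfrak S$ for a cyclic sum. The pull-back of $d\omega$ to $G$ is
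$$-\mathfrak S\,B(D[X,Y],Z)=\mathfrak S\,B([X,Y],DZ)=(D\varphi)(X,Y,Z).$$
This vanishes for $X\in\mathfrak h$, because $DX=0$ and $D$ commutes with $\operatorname{ad}X$. Thus $D\eta=0$ and $(d\omega)^{2,1}=D\chi$, which proves (i).

If $D\psi=i\psi$, the pull-back of $\varphi$ by $\exp(tD)$ is $e^{it}\psi+\chi+\eta+\bar\chi+e^{-it}\bar\psi$. So $\exp(2\pi D)$ preserves both $B$ and $\varphi$, and hence the bracket. ∎

### 2.2. The Jacobi identity

Let $E_a$ be an orthonormal basis of $\mathfrak g$. For 3-forms put
$$\alpha*\beta=\sum_a\iota_{E_a}\alpha\wedge\iota_{E_a}\beta .$$
This product is symmetric, and skew-symmetric endomorphisms act on it as derivations. The differential of a left-invariant 3-form is $d\alpha=-\varphi*\alpha$, and the Jacobi identity takes the familiar form $\varphi*\varphi=0$. Separating the eigenvalues of $J$ gives
$$\psi*\psi=\psi*\chi=\psi*\eta=0,\tag{2.1}$$
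$$2\,\psi*\bar\chi+\chi*\chi=0,\tag{2.2}$$
$$2\,\psi*\bar\psi+2\,\chi*\bar\chi+\eta*\eta=0.\tag{2.3}$$

Let $T_wz$ be the $V$-component of $[z,\bar w]$, and let $\alpha$ be any $(3,0)$-form. With cyclic sums taken over $x,y,z$, the definition of $*$ yields
$$(\psi*\bar\psi)(x,y,\bar z,\bar w)=\big(N(x,y),N(z,w)\big),\tag{2.4}$$
$$(\alpha*\bar\chi)(x,y,z,\bar w)=(T_w\alpha)(x,y,z),\tag{2.5}$$
$$(\psi*\chi)(x,y,z,w)=\mathfrak S\,\big(\psi(x,y,z\circ w)+\psi(x\circ y,z,w)\big),\tag{2.6}$$
$$(\chi*\chi)(x,y,z,\bar w)=2\,\mathfrak S\,B((x\circ y)\circ z,\bar w).\tag{2.7}$$
The form $\chi*\chi$ has type $(3,1)$. It therefore vanishes if and only if $\circ$ is a Lie bracket.

### 2.3. Structures defined by automorphisms

**Definition 2.4.** Let $\sigma$ be a $B$-orthogonal automorphism of $\mathfrak g$ with fixed algebra $\mathfrak h$. We say that $J$ is *adapted* to $\sigma$ if $\sigma V=V$ and every eigenvalue of $\sigma$ on $V$ has the form $e^{2\pi is}$ with $0<s\le\frac12$.

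Consider the automorphisms in $\sigma\exp(\operatorname{ad}\mathfrak z)$ whose fixed algebra is $\mathfrak h$. The connected component of this set containing $\sigma$ is the *cell* $\mathcal C(\sigma)$.

For adapted $J$ and $\tau\in\mathcal C(\sigma)$, let $g_\tau$ be the Hermitian metric for which the eigenspaces of $\tau$ in $V$ are orthogonal and
$$g_\tau(x,\bar x)=s\,B(x,\bar x)\qquad\text{if }\tau x=e^{2\pi is}x,\quad 0<s<1 .$$

If $-1$ is not an eigenvalue of $\sigma$, there is exactly one adapted $J$, the *canonical* almost complex structure of $\sigma$. In general, the adapted structures correspond to the $H$-invariant orthogonal complex structures on the $(-1)$-eigenspace.

**Proposition 2.5.** *If $J$ is adapted to $\sigma$ and $\tau\in\mathcal C(\sigma)$, then $(g_\tau,J)$ is quasi-Kähler.*

*Proof.* Let $D$ be the operator of $g_\sigma$. Suppose that $x,y,z$ have weights $s_1,s_2,s_3\in(0,\frac12]$ and that $\varphi(x,y,\bar z)\ne0$. Since $\sigma$ preserves $\varphi$, the number $s_1+s_2-s_3$ is an integer. It lies in $(-\frac12,1)$, so it is zero. Hence $D\chi=0$.

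Join $\sigma$ to $\tau$ by a path $\sigma\exp(2\pi\operatorname{ad}\xi_t)$ in $\mathcal C(\sigma)$, with $\xi_0=0$. The operators $D+\operatorname{ad}\xi_t$ are admissible. Their weights are never integers, so they stay in $(0,1)$. The last of these operators is therefore the operator of $g_\tau$. ∎

**Example 2.6.** Let $R$ be a rotation of $\mathfrak{su}(2)$ through an angle in $(0,\pi)$. The automorphism $(X,Y)\mapsto(RY,RX)$ of $\mathfrak{su}(2)^2$ has a one-dimensional fixed algebra and a one-dimensional $(-1)$-eigenspace. The sum of two copies has a two-dimensional $(-1)$-eigenspace, on which $\mathfrak h$ acts trivially. This gives quasi-Kähler structures on $(S^2\times S^3)^2$.

## 3. Blocks of an admissible operator

In this section $D$ is admissible. We assume positivity only in Section 3.3, since Section 6.3 requires operators with weights of both signs.

### 3.1. Definition and basic properties

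Let $V_{\rm rad}=\{x\in V:\psi(x,\cdot,\cdot)=0\}$.

**Lemma 3.1.** *There is an orthogonal decomposition $V=V_{\rm rad}\oplus\bigoplus_{c\in\mathbb R}W_c$ with the following properties, where $U_c$ is the orthogonal complement of $W_c$ in $V$.*

(i) $\psi(W_c,U_c,V)=0$.

(ii) *If $\psi(W_c,W_c,z)=0$, then $z\in U_c$.*

(iii) *$(D\psi)(x,\cdot,\cdot)=ic\,\psi(x,\cdot,\cdot)$ for $x\in W_c\oplus V_{\rm rad}$.*

(iv) *$W_c$ and $U_c$ are stable under $D$ and $\operatorname{ad}\mathfrak h$.*

We call the non-zero spaces $W_c$ the *blocks* of $D$.

*Proof.* The operator $D$ annihilates $\chi$, $\bar\chi$ and $\eta$, so by (2.3) it annihilates $\psi*\bar\psi$. By (2.4), the map $N:\Lambda^2V\to\bar V$ sends distinct eigenspaces of $D$ to orthogonal subspaces. Hence there is a skew-Hermitian operator $A$ on $\bar V$ with
$$N(Dx,y)+N(x,Dy)=AN(x,y).$$
Let $A'$ be the operator on $V$ transposed to $A$ with respect to $B$. Then $C=-i(A'+D)$ is Hermitian, and
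$$(D\psi)(x,y,z)=i\,\psi(x,y,Cz).$$
The left side is alternating, so $\psi(Cx,y,z)=\psi(x,y,Cz)$. It follows that $C$ preserves $V_{\rm rad}$, and that $\psi$ vanishes when two arguments lie in different eigenspaces of $C$.

Let $W_c$ be the $c$-eigenspace of $C$ in $V_{\rm rad}^\perp$. Then (i) and (iii) hold. In (ii), property (i) shows that the $W_c$-component of $z$ lies in $V_{\rm rad}$, so it is zero.

Let $T$ be any endomorphism of $V$. By (i) and (iii), for $x,y\in W_c$ and $z\in U_c$ we have
$$(T\psi)(x,y,z)=\psi(x,y,Tz),\qquad\big(T(D\psi)\big)(x,y,z)=ic\,\psi(x,y,Tz).\tag{3.1}$$
The first expression vanishes for $T=D$, by (i) and (iii). It vanishes for $T\in\operatorname{ad}\mathfrak h$ because $\psi$ is $H$-invariant. By (ii), these operators preserve $U_c$. They are skew-Hermitian, so they preserve $W_c$ as well. ∎

### 3.2. The ideals generated by the blocks

Let $\mathfrak p_c=\mathfrak g\cap(W_c\oplus\bar W_c)$, and let $\mathfrak l_c$ be its orthogonal complement in $\mathfrak g$. The complexification of $\mathfrak l_c$ is $\mathfrak h_{\mathbb C}\oplus U_c\oplus\bar U_c$.

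**Proposition 3.2.** *If $c\neq0$, then $\mathfrak l_c$ is a subalgebra and $[\mathfrak l_c,W_c]\subseteq W_c$.*

*Proof.* Write $W=W_c$ and $U=U_c$. Applying $D$ to (2.2) gives $(D\psi)*\bar\chi=0$. By (2.5), $T_w(D\psi)=0$ for all $w\in V$. Since $c\ne0$, formula (3.1) and Lemma 3.1(ii) give $T_wU\subseteq U$. This means that $\varphi(U,\bar V,\bar W)=0$. Conjugating, we obtain
$$\varphi(V,W,\bar U)=0,\qquad\text{that is,}\qquad V\circ W\subseteq W.\tag{3.2}$$

Next evaluate $\psi*\chi=0$ on $x,y\in W$ and $z,w\in U$, using (2.6). By (3.2), five of the six terms have one argument in $W$ and one in $U$, so they vanish. The remaining term gives $\psi(x,y,z\circ w)=0$. Thus $U\circ U\subseteq U$, and after conjugation
$$\varphi(W,\bar U,\bar U)=0.\tag{3.3}$$

Lemma 3.1(i), (3.2) and (3.3) show that $\varphi(W,X,Y)=0$ for $X,Y\in U\oplus\bar U$. Lemma 3.1(iv) extends this to $X,Y\in(\mathfrak l_c)_{\mathbb C}$. Hence $[\mathfrak l_c,\mathfrak l_c]$ is orthogonal to $\mathfrak p_c$. So $\mathfrak l_c$ is a subalgebra and $[\mathfrak l_c,\mathfrak p_c]\subseteq\mathfrak p_c$.

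Finally, $\varphi(W,W,\mathfrak l_c)=0$ by Lemma 3.1(i), (3.2) and $\varphi(V,V,\mathfrak h)=0$. Therefore $[\mathfrak l_c,W]$ has no component in $\bar W$. ∎

**Corollary 3.3.** *For $c\ne0$, the space $\mathfrak g_c=\mathfrak p_c+[\mathfrak p_c,\mathfrak p_c]$ is a $D$-stable ideal. These ideals are mutually orthogonal. In particular, if $\mathfrak g$ is simple, then $W_c\ne0$ for at most one $c\ne0$.*

*Proof.* The space $\mathfrak g_c$ is stable under $\mathfrak l_c$. Moreover $[\mathfrak p_c,\mathfrak g]=[\mathfrak p_c,\mathfrak l_c]+[\mathfrak p_c,\mathfrak p_c]\subseteq\mathfrak g_c$. So $\mathfrak g_c$ is an ideal.

For $X,Y\in\mathfrak p_c$ and $Z\in\mathfrak l_c$, Lemma 3.1 gives
$$B\big([DX,Y]+[X,DY]-D[X,Y],\,Z\big)=(D\varphi)(X,Y,Z)=0 .$$
Since $D\mathfrak p_c\subseteq\mathfrak p_c$, it follows that $D[X,Y]\in\mathfrak g_c$.

If $c$ and $c'$ are distinct and non-zero, then $\mathfrak p_c\subseteq\mathfrak l_{c'}$ and $\mathfrak p_{c'}\subseteq\mathfrak l_c$. Hence $[\mathfrak p_c,\mathfrak p_{c'}]\subseteq\mathfrak p_c\cap\mathfrak p_{c'}=0$. The two ideals commute, so they have no simple factor in common and are orthogonal. ∎

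### 3.3. Positive operators

A decomposition of $\mathfrak g$ into $J$-stable ideals also decomposes $\mathfrak h=\ker J$. It therefore presents $(M,J)$ as a product.

**Proposition 3.4.** *Let $D$ be positive. Then $\mathfrak g=\mathfrak g_0\oplus\bigoplus_{c>0}\mathfrak g_c$ is a sum of ideals, stable under $D$ and $J$, with the following properties.*

(i) *The factor of $M$ corresponding to $\mathfrak g_0$ is a Kähler flag manifold, possibly a point.*

(ii) *On $\mathfrak g_c$ we have $D\varphi=c\rho$, and all weights lie in $(0,c)$.*

*Proof.* Let $x\in W_c$ be an eigenvector of $D$. By Lemma 3.1 there are eigenvectors $y,z\in W_c$ with $\psi(x,y,z)\ne0$, and the three weights add up to $c$. So every block has $c>0$, and its weights lie in $(0,c)$.

Let $\mathfrak g_0$ be the orthogonal complement of $\bigoplus_{c>0}\mathfrak g_c$. All these ideals are $D$-stable. They are $J$-stable because positivity makes $J$ a polynomial in $D$.

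We have $V\cap(\mathfrak g_0)_{\mathbb C}\subseteq V_{\rm rad}$. Hence on this factor $J$ is integrable and $D\varphi=0$, so the factor is Kähler. Also $D$ is a derivation of $\mathfrak g_0$, say $\operatorname{ad}\xi$, and the isotropy algebra $\ker D$ is the centralizer of $\xi$. This proves (i).

We have $V\cap(\mathfrak g_c)_{\mathbb C}=W_c\oplus\big(V_{\rm rad}\cap(\mathfrak g_c)_{\mathbb C}\big)$, so $D\varphi=c\rho$ on $\mathfrak g_c$. It remains to bound the weight of an eigenvector $z$ in the second summand.

By Proposition 3.2, $\operatorname{ad}z$ preserves $W_c$ and $\bar W_c$, and the two actions are dual. They are non-zero, because $\mathfrak p_c$ generates the semisimple algebra $\mathfrak g_c$. So there is an eigenvector $x\in W_c$ with $0\ne z\circ x\in W_c$. The weight of $z\circ x$ is less than $c$, and it is the sum of the weights of $z$ and $x$. ∎

## 4. The classification

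Proposition 3.4 produces the automorphism $\tau$ that defines the metric. Its eigenvalues on $V$ may lie in the lower half-plane, so we still have to find $\sigma$.

### 4.1. A trace identity

Put $\kappa(X,Y)=-\operatorname{tr}(\operatorname{ad}X\operatorname{ad}Y)$. For a 3-form $\alpha$ define
$$\langle\alpha\rangle(X,Y)=\sum_{a,b}\alpha(X,E_a,E_b)\,\varphi(Y,E_a,E_b).$$
Then $\langle\varphi\rangle=\kappa$. For a skew-symmetric endomorphism $T$, define $\xi_T\in\mathfrak g$ by $\kappa(\xi_T,Z)=-\operatorname{tr}(T\operatorname{ad}Z)$. If $T$ commutes with $\operatorname{ad}\mathfrak h$, then $\xi_T$ centralizes $\mathfrak h$.

**Lemma 4.1.** $\langle T\varphi\rangle(X,Y)=\kappa\big((T-\operatorname{ad}\xi_T)X,Y\big)$.

*Proof.* By definition,
$$\langle T\varphi\rangle(X,Y)=\kappa(TX,Y)+2\sum_aB([X,TE_a],[Y,E_a])=\kappa(TX,Y)-2\operatorname{tr}(\operatorname{ad}Y\operatorname{ad}X\,T).$$
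Transposition gives $\operatorname{tr}(\operatorname{ad}Y\operatorname{ad}X\,T)=-\operatorname{tr}(\operatorname{ad}X\operatorname{ad}Y\,T)$. Therefore
$$-2\operatorname{tr}(\operatorname{ad}Y\operatorname{ad}X\,T)=\operatorname{tr}(\operatorname{ad}[X,Y]\,T)=-\kappa([\xi_T,X],Y).\qquad∎$$

Let $e_j$ be a unitary basis of $V$ and $h_k$ an orthonormal basis of $\mathfrak h$. Define four non-negative Hermitian forms on $V$:
$$a(x)=\sum_{j,k}|\varphi(x,h_k,\bar e_j)|^2,\qquad p(x)=\sum_{j,k}|\varphi(x,\bar e_j,\bar e_k)|^2,$$
$$q(x)=\sum_{j,k}|\varphi(x,e_j,e_k)|^2,\qquad r(x)=\sum_{j,k}|\varphi(x,e_j,\bar e_k)|^2 .$$

**Lemma 4.2.** *Let $x\in V$.*

(i) $\kappa(x,\bar x)=(2a+p+q+2r)(x)$.

(ii) $\kappa([\xi_J,x],\bar x)=2i\,(a+p-q)(x)$.

(iii) *If $D\varphi=\rho$, then $\kappa\big((D-\operatorname{ad}\xi_D)x,\bar x\big)=i\,q(x)$.*

(iv) *If $x\neq0$ and $L_x$ is nilpotent, then $(a+p+q)(x)>0$.*

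*Proof.* The values of $\langle\psi\rangle,\langle\chi\rangle,\langle\eta\rangle,\langle\bar\chi\rangle,\langle\bar\psi\rangle$ at $(x,\bar x)$ are $q(x),\ 2r(x),\ 2a(x),\ p(x),\ 0$. Their sum gives (i). They also give
$$\langle J\varphi\rangle(x,\bar x)=i(3q+2r-p)(x),\qquad\langle\rho\rangle(x,\bar x)=i\,q(x).$$
Now (ii) and (iii) follow from Lemma 4.1.

For (iv), suppose that $a(x)=p(x)=q(x)=0$. Then $\operatorname{ad}x$ annihilates $\mathfrak h$ and preserves $V$ and $\bar V$. It acts on them by $L_x$ and by the negative transpose of $L_x$, so it is nilpotent.

From $a(x)=p(x)=0$ we also see that $B([x,\bar x],\cdot)$ vanishes on $\mathfrak h$ and on $\bar V$. By conjugation it vanishes on $V$, so $[x,\bar x]=0$. The adjoint of $\operatorname{ad}x$ is $-\operatorname{ad}\bar x$, so $\operatorname{ad}x$ is normal. A normal nilpotent operator is zero, and hence $x=0$. ∎

### 4.2. The canonical operator

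Let $D^{\rm can}$ be the endomorphism of $V$ determined by
$$\kappa(D^{\rm can}x,\bar x)=\tfrac i2\,(a+p+q)(x).\tag{4.1}$$
Extend it to $\bar V$ by conjugation and to $\mathfrak h$ by zero. It depends only on $J$ and $B$.

**Proposition 4.3.** *Suppose that all $L_x$ are nilpotent, that $D$ is admissible with $D\varphi=\rho$, and that $\xi_D,\xi_J\in\mathfrak h$. Then:*

(i) *$D^{\rm can}\in D+\operatorname{ad}\mathfrak z$, and the weights of $D^{\rm can}$ lie in $(0,\frac12]$. Vectors of weight $\frac12$ centralize $\mathfrak h$.*

(ii) *$J$ is adapted to the automorphism $\sigma=\exp(2\pi D^{\rm can})$, and also to some element of $\mathcal C(\sigma)$ of finite order.*

*Proof.* The elements $\xi_D$ and $\xi_J$ lie in $\mathfrak z$. Lemma 4.2(ii) and (iii) give
$$D^{\rm can}=D-\operatorname{ad}\xi_D+\tfrac14\operatorname{ad}\xi_J .$$
If $x\ne0$ has weight $s$ for $D^{\rm can}$, then
$$s=\frac12\cdot\frac{(a+p+q)(x)}{(2a+p+q+2r)(x)} .$$
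By Lemma 4.2(iv), $0<s\le\frac12$. If $s=\frac12$, then $a(x)=0$. This proves (i). The first claim of (ii) now follows from Proposition 2.3(ii).

Consider the closure of the group generated by $\sigma$. Its Lie algebra consists of derivations $\operatorname{ad}X$ which commute with $\sigma$ and annihilate $\mathfrak h$. Each such $X$ lies in $\mathfrak z$. Hence a power of $\sigma$ lies in the torus $\exp(\operatorname{ad}\mathfrak z)$, and elements of finite order are dense in $\sigma\exp(\operatorname{ad}\mathfrak z)$.

Since $\mathfrak z$ annihilates the vectors of weight $\frac12$, the weights of $D^{\rm can}+\operatorname{ad}\xi$ remain in $(0,\frac12]$ for all small $\xi\in\mathfrak z$. This proves the second claim. ∎

### 4.3. The main theorem

**Theorem 4.4.** *Let $(g,J)$ be an invariant almost Hermitian structure on $M=G/H$, with $J$ orthogonal for $B$. It is quasi-Kähler if and only if some decomposition of $\mathfrak g$ into ideals presents $(M,g,J)$ as a product*
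$$M_0\times(M_1,\,c_1g_{\tau_1},\,J_1)\times\dots\times(M_n,\,c_ng_{\tau_n},\,J_n)$$
*in which*

(i) *$M_0$ is a Kähler flag manifold or a point;*

(ii) *$J_k$ is adapted to an automorphism $\sigma_k$ of finite order of the $k$-th ideal;*

(iii) *$\tau_k\in\mathcal C(\sigma_k)$ and $c_k>0$.*

*Proof.* Such products are quasi-Kähler by Proposition 2.5.

For the converse, use Proposition 3.4 and rescale each factor. We may then assume that the operator $D$ of the metric satisfies $D\varphi=\rho$ and has all its weights in $(0,1)$. So $\tau=\exp(2\pi D)$ is an automorphism with fixed algebra $\mathfrak h$.

We check the hypotheses of Proposition 4.3. The operators $L_x$ raise weights, so they are nilpotent. Choose the $e_j$ to be eigenvectors of $D$, and let $x$ be an eigenvector. Its weight is non-zero, so $D\chi=0$ gives $\varphi(x,e_j,\bar e_j)=0$. Thus the diagonal entries of $\operatorname{ad}x$ at $e_j$ and $\bar e_j$ vanish, and
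$$\operatorname{tr}(D\operatorname{ad}x)=\operatorname{tr}(J\operatorname{ad}x)=0 .$$
So $\xi_D$ and $\xi_J$ are $\kappa$-orthogonal to $\mathfrak m=\operatorname{im}(\tau-1)$. As $\tau$ preserves $\kappa$, they lie in $\ker(\tau-1)=\mathfrak h$.

By Proposition 4.3, $J$ is adapted to $\sigma=\exp(2\pi D^{\rm can})$, and $D-D^{\rm can}\in\operatorname{ad}\mathfrak z$. On the segment from $D^{\rm can}$ to $D$ all weights lie in $(0,1)$. Hence $\tau\in\mathcal C(\sigma)$ and $g=g_\tau$. By Proposition 4.3(ii), we may replace $\sigma$ by an element of finite order in the same cell. ∎

Call $J$ *indecomposable* if $\mathfrak g$ is not the direct sum of two non-zero $J$-stable ideals. Recall that $b_2(M)=\dim\mathfrak z$.

**Corollary 4.5.** *Suppose that $J$ is indecomposable and admits an invariant quasi-Kähler metric. Then these metrics form an open convex polyhedral cone. Its dimension is $b_2(M)$ if $J$ is integrable, and $b_2(M)+1$ otherwise.*

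*Proof.* Proposition 3.4 gives a single factor. If $J$ is integrable, the metrics are the positive elements of $\operatorname{ad}\mathfrak z$. Otherwise the preceding proof identifies them with the positive elements of $\mathbb RD^{\rm can}+\operatorname{ad}\mathfrak z$. This sum is direct because $D^{\rm can}\varphi=\rho\ne0$. In both cases the operators commute, so positivity amounts to finitely many strict linear inequalities. ∎

**Remark 4.6.** The hypothesis on $J$ cannot simply be omitted. The nearly Kähler structure on $S^3\times S^3=SU(2)^3/SU(2)$ is also invariant under the simply transitive group $SU(2)^2$. For that presentation the conclusion of Theorem 4.4 fails, since every automorphism of a non-zero compact semisimple Lie algebra has a non-zero fixed vector.

## 5. Existence of a quasi-Kähler metric

We now give a criterion in terms of $J$ alone. In this section $B=\kappa$. This is no restriction on a normal $J$ if $G$ is simple, or in the cases covered by Lemma 2.1.

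**Theorem 5.1.** *The following are equivalent.*

(i) *$(M,J)$ admits an invariant quasi-Kähler metric.*

(ii) *$(V,\circ)$ is a nilpotent Lie algebra.*

(iii) *$J$ is adapted to an automorphism of finite order.*

(iv) *The Hermitian form $a+p+q$ is a quasi-Kähler metric.*

*Proof.* Each of (iii) and (iv) implies (i).

Assume (i), and let $D$ be positive and admissible. The form $\psi$ is a sum of eigenvectors of $D$ with eigenvalues in $i\mathbb R_{>0}$. Since $D\bar\chi=0$, so is $\psi*\bar\chi$. But $D$ annihilates $\chi*\chi$, so both terms of (2.2) vanish. By (2.7), $\circ$ is a Lie bracket. It is graded by positive weights, hence nilpotent. This proves (ii).

Now assume (ii). We prove (iii) and (iv) by constructing an operator to which Proposition 4.3 applies.

*Step 1: $\rho$ is closed.* By (2.7) and (2.2), $\psi*\bar\chi=0$. With (2.1) this gives $\varphi*\psi=\bar\psi*\psi$. Conjugation gives $\varphi*\bar\psi=\psi*\bar\psi$. Hence $d\rho=-\varphi*\rho=0$.

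*Step 2: $\langle\rho\rangle$ is a 2-form of type $(1,1)$.* We have $\langle\rho\rangle(x,y)=iF(x,y)$, where
$$F(x,y)=\sum_{j,k}\varphi(x,e_j,e_k)\,\varphi(y,\bar e_j,\bar e_k).$$
Expanding $\kappa=\langle\varphi\rangle$ gives
$$0=\kappa(x,y)=F(x,y)+F(y,x)-2\operatorname{tr}(L_xL_y).$$
The trace vanishes by nilpotency, so $F$ is skew-symmetric. On the other hand, (2.5) gives
$$0=\sum_j(T_{e_j}\psi)(x,y,e_j)=F(y,x)-F(x,y)+\psi\Big(x,y,\sum_jT_{e_j}e_j\Big).$$
The last term vanishes, because $B\big(\sum_jT_{e_j}e_j,\bar z\big)=-\overline{\operatorname{tr}L_z}=0$ for all $z$. So $F$ is also symmetric, and $F=0$.

The real, $H$-invariant bilinear form $\langle\rho\rangle$ vanishes when either argument lies in $\mathfrak h$, and $\langle\rho\rangle(x,\bar x)=iq(x)$. Therefore $\langle\rho\rangle=\kappa(D\cdot,\cdot)$, where $D$ is skew-symmetric, vanishes on $\mathfrak h$, and commutes with $J$ and $\operatorname{ad}\mathfrak h$.

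*Step 3: $D\varphi=\rho$.* A closed 3-form on a compact semisimple Lie algebra is exact if and only if it is orthogonal to the Cartan forms of the simple ideals [CE]. The inner product of $\rho$ with such a form is a multiple of the trace of $\langle\rho\rangle$ on that ideal. It vanishes by skew-symmetry. Hence $\rho=T\varphi$ for some skew-symmetric $T$.

By Lemma 4.1, $D=T-\operatorname{ad}\xi_T$. So $D\varphi=\rho$, and $D$ is admissible. Applying Lemma 4.1 to $D$ itself gives $\xi_D=0$.

Finally, $\operatorname{tr}(J\operatorname{ad}x)=2i\operatorname{tr}L_x=0$, so $\xi_J\in\mathfrak h$. Proposition 4.3 now gives (iii). It also shows that $D^{\rm can}$ is positive and admissible, which by (4.1) is (iv). ∎

## 6. Applications to isotropy of maximal rank

Let $\mathfrak t\subseteq\mathfrak h$ be a maximal abelian subalgebra of $\mathfrak g$. Let $\Delta$ and $\Delta_H$ be the root systems of $\mathfrak g$ and $\mathfrak h$. We normalize the roots so that $\xi\in\mathfrak t$ acts on the root space of $\alpha$ by $i\alpha(\xi)$. By Lemma 2.1, all the preceding results apply with $B=\kappa$.

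An invariant $J$ is given by the set $P$ of roots of $V$. An admissible operator acts on the root space of $\alpha$ by a scalar $if(\alpha)$. In this way admissible operators correspond to the odd functions $f:\Delta\to\mathbb R$ which vanish on $\Delta_H$ and satisfy (1.1). The equations that involve a root of $\Delta_H$ express $H$-invariance.

All invariant structures split along the simple factors of $\mathfrak g$. So we assume that $\mathfrak g$ is simple.

### 6.1. Alcoves

The hyperplanes $\alpha=n$, with $\alpha\in\Delta$ and $n\in\mathbb Z$, partition $\mathfrak t$ into open *faces*. Write $\{s\}$ for the fractional part of $s$. For $\mathfrak h=\mathfrak t$, the next theorem recovers the classification of [SN].

**Theorem 6.1.** *The invariant quasi-Kähler structures on $G/H$ are exactly the following. Choose $u\in\mathfrak t$ such that $\alpha(u)\in\mathbb Z$ for $\alpha\in\Delta_H$ and $2\alpha(u)\notin\mathbb Z$ for $\alpha\notin\Delta_H$. Choose a point $v$ in the face containing $u$, and a number $c>0$. Put*
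$$P=\big\{\alpha:0<\{\alpha(u)\}<\tfrac12\big\},\qquad f(\alpha)=c\,\{\alpha(v)\}\quad(\alpha\in P).$$

*Proof.* For such a point $u$, the set $P$ defines the canonical structure of $\sigma=\exp(2\pi\operatorname{ad}u)$. The cell $\mathcal C(\sigma)$ is the image of the face containing $u$. So these structures are quasi-Kähler by Proposition 2.5.

Conversely, a Kähler structure has $D=\operatorname{ad}\xi$, and it is obtained by taking $u=v=\xi/c$ with $c$ large. For any other structure, the proof of Theorem 4.4 shows that $J$ is adapted to $\sigma=\exp(2\pi D^{\rm can})$ and that $g=cg_\tau$ with $\tau\in\mathcal C(\sigma)$. Since $\sigma$ fixes $\mathfrak t$ pointwise, it equals $\exp(2\pi\operatorname{ad}u)$ for some $u\in\mathfrak t$. No non-zero vector of $V$ centralizes $\mathfrak t$. By Proposition 4.3(i), $-1$ is therefore not an eigenvalue of $\sigma$. ∎

### 6.2. The spaces that carry a quasi-Kähler structure

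Put $\Gamma=\mathbb Z\Delta/\mathbb Z\Delta_H$. The automorphisms of $\mathfrak g$ which fix $\mathfrak h$ pointwise form the group $\widehat\Gamma=\operatorname{Hom}(\Gamma,U(1))$.

We use the following property of roots [DGOPW, Proposition 3.5]. If $\beta=\alpha+\gamma_1+\dots+\gamma_n$ with all terms in $\Delta\cup\{0\}$, then one can pass from $\alpha$ to $\beta$ by adding some of the $\gamma_j$, one at a time, without leaving $\Delta\cup\{0\}$.

The next two lemmas are essentially contained in [WG]. We include short proofs.

**Lemma 6.2.** *The roots with zero image in $\Gamma$ are those of $\Delta_H$. The space $G/H$ has an invariant almost complex structure if and only if no root has image of order two in $\Gamma$.*

*Proof.* Two elements of $\Delta\cup\{0\}$ with the same image are joined by a path with steps in $\Delta_H$. Since $\Delta_H$ is closed, a path that meets $\Delta_H\cup\{0\}$ stays in it. This proves the first claim.

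Along any other such path, membership in $P$ is constant, by $H$-invariance. Hence the invariant structures correspond to the choices of one element from each pair $\pm\gamma$ of non-zero images of roots. Such a choice is possible exactly when $\gamma\neq-\gamma$ for all these images. ∎

**Lemma 6.3.** *If $G/H$ has an invariant almost complex structure, then either the torsion subgroup of $\Gamma$ has order $1$, $3$ or $5$, or $(\mathfrak g,\mathfrak h)=(E_8,4A_2)$ and $|\Gamma|=9$.*

*Proof.* We use the following facts from [BdS]. A semisimple fixed algebra of an inner automorphism is obtained by deleting one node from the extended Dynkin diagram. The same holds for a semisimple maximal subalgebra of maximal rank, and then the node has prime mark. If the mark is $n$, then $\Gamma=\mathbb Z/n$ and every non-zero class contains a root. By Lemma 6.2, an invariant $J$ can then exist only for odd $n$.

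Suppose first that $\mathfrak h\ne\mathfrak g$ is semisimple. We show by induction on $\dim\mathfrak g$ that either $\mathfrak h$ comes from a node of mark $3$ or $5$, or the pair is $(E_8,4A_2)$. In both cases $\mathfrak g$ is exceptional.

Choose a maximal subalgebra $\mathfrak k\supseteq\mathfrak h$. It is semisimple. If $\mathfrak k=\mathfrak h$, we are done. Otherwise $J$ restricts to the simple factors of $\mathfrak k$, and by induction one of them is exceptional. The extended diagrams show that $\mathfrak g=E_8$ and that $\mathfrak k$ is $A_2+E_6$ or $A_1+E_7$.

By induction, $\mathfrak h$ is then $4A_2$ with $|\Gamma|=9$, or $A_1+A_2+A_5$ with $|\Gamma|=6$. In the latter case $\mathfrak h$ is the fixed algebra of a generator of $\widehat\Gamma$. It would then come from a node of mark $6$, which is excluded.

In general, $\Delta_L=\Delta\cap\operatorname{span}\Delta_H$ is a Levi subsystem, and the torsion subgroup of $\Gamma$ is $\mathbb Z\Delta_L/\mathbb Z\Delta_H$. Apply the semisimple case to the irreducible components of $\Delta_L$, of which at most one is exceptional. ∎

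**Theorem 6.4.** *Let $G$ be simple and let $H$ have maximal rank.*

(i) *If $G/H$ has an invariant almost complex structure, then it has an invariant quasi-Kähler structure, with one exception. The space of type $(E_8,4A_2)$ has the former but not the latter.*

(ii) *An invariant $J$ admits an invariant quasi-Kähler metric if and only if it is the canonical structure of an automorphism of odd order.*

*Proof.* Outside the exceptional case, Lemma 6.3 shows that $\widehat\Gamma$ is the product of a torus and a cyclic group of odd order. A topological generator of this group has fixed algebra $\mathfrak h$ and no eigenvalue $-1$. So Proposition 2.5 applies.

For $(E_8,4A_2)$, an invariant $J$ exists by Lemma 6.2. No node has mark $9$, so $\mathfrak h$ is not the fixed algebra of an automorphism. By Theorem 6.1 there is no invariant quasi-Kähler structure. This proves (i).

For (ii), the conditions on $u$ in Theorem 6.1 define an open subset of $\widehat\Gamma$, on which $P$ is locally constant. By Lemma 6.3, elements of odd order are dense in $\widehat\Gamma$. The converse follows from Proposition 2.5. ∎

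### 6.3. Non-compact groups

Let $G'$ be a connected non-compact simple Lie group with finite centre. Let $H$ be a compact connected subgroup whose Lie algebra contains a Cartan subalgebra of $\mathfrak g'$. Period domains of simple groups are examples of such spaces $G'/H$.

Choose a Cartan decomposition $\mathfrak g'=\mathfrak k\oplus\mathfrak s$ with $\mathfrak h\subseteq\mathfrak k$, and let $\theta$ be the Cartan involution. The compact dual $\mathfrak g=\mathfrak k\oplus i\mathfrak s$ is simple. A root is *compact* if its root space lies in $\mathfrak k_{\mathbb C}$.

An invariant almost Hermitian structure on $G'/H$ consists of a set $P$ and of numbers $\lambda_\alpha=\lambda_{-\alpha}>0$. These numbers are the eigenvalues of the metric relative to $\kappa(\cdot,\theta\,\cdot)$.

**Theorem 6.5.** *The invariant quasi-Kähler structures on $G'/H$ are exactly the following. Choose a parabolic subalgebra of $\mathfrak g_{\mathbb C}$ with Levi factor $\mathfrak h_{\mathbb C}$, and let $P'$ be the set of roots of its nilradical. Let $P$ consist of the compact roots in $P'$ and the non-compact roots in $-P'$. For $\alpha\in P'$ put*
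$$\lambda_\alpha=\begin{cases}\alpha(\xi)&\text{if }\alpha\text{ is compact},\\ \alpha(\xi)+t&\text{if }\alpha\text{ is non-compact},\end{cases}$$
*where $\xi\in\mathfrak z$ and $t\in\mathbb R$ are such that all these numbers are positive.*

*Proof.* Let $f$ be the odd function which is zero on $\Delta_H$, equals $\lambda_\alpha$ on the compact roots of $P$, and equals $-\lambda_\alpha$ on the non-compact roots of $P$. Let $D$ be the corresponding operator. Then $\omega=\kappa(D\cdot,\cdot)$. The computation in Proposition 2.3 shows that the structure is quasi-Kähler if and only if $f$ satisfies (1.1), that is, if and only if $D$ is admissible on $\mathfrak g$.

Assume this. Put $P'=\{\alpha:f(\alpha)>0\}$. Let $e$ be zero on the compact roots and equal to the sign of $f$ on the others. By a *triple* we mean three roots with sum zero. A triple contains either no non-compact root or two.

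If a triple has two non-compact roots in $P$, then its third root lies in $P$. Otherwise (1.1) would apply to a triple on which the sum of $f$ is negative. It follows that $e$ satisfies (1.1), and that no triple in $P'$ contains a non-compact root.

So $f+se$ is admissible for every $s\in\mathbb R$. Its sum over a compact triple in $P$ is positive and does not depend on $s$. Its sum over any other triple in $P$ is the sum of $f$ minus $2s$. Fix $s$ so large that all sums of the second kind are negative.

By Lemma 3.1, the block $W_c$ of $f+se$ is spanned by the root spaces of the triples in $P$ with sum $c$. Suppose that $P$ contains a compact triple. Then there is a block $W_c\subseteq\mathfrak k_{\mathbb C}$ with $c>0$. By Proposition 3.2, $\mathfrak l_c$ is a proper subalgebra containing $i\mathfrak s$. This is impossible, since $i\mathfrak s$ generates $\mathfrak g$.

Consequently $P'$ contains no triple at all. Together with the $H$-invariance of $f$, this shows that $\Delta_H\cup P'$ is closed. It is therefore parabolic, with Levi part $\Delta_H$.

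By Corollary 3.3, all triples in $P$ have the same sum for $f+se$, and hence for $f$. Write the latter sum as $-2t$, and take $t=0$ if $P$ contains no triple. Then $f-te$ has sum zero on every triple, so it is linear. It vanishes on $\Delta_H$, so it equals $\alpha\mapsto\alpha(\xi)$ for some $\xi\in\mathfrak z$. This is the stated formula.

Conversely, start from $P'$, $\xi$ and $t$. A triple with two non-compact roots in $P'$ has its third root in $-P'$, so it lies in $-P$. Hence $e$ satisfies (1.1), and so does $f(\alpha)=\alpha(\xi)+te(\alpha)$. ∎

**Remark 6.6.** These almost complex structures are the twistor structures of Eells–Salamon type over the symmetric space of $G'$; compare [ES], [BR]. For $t=0$ one obtains the almost Kähler metrics on adjoint orbits studied in [DG]. So on $G'/H$ an invariant $J$ with an invariant quasi-Kähler metric also has an invariant almost Kähler metric. In the compact case this fails for every non-integrable $J$ in Theorem 6.1.

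## 7. An enumerative result

Let $M$ be a flag manifold of a simple group with $b_2(M)=1$. It corresponds to a simple root, whose mark $n$ is at most $6$. Here $\Gamma=\mathbb Z$, and the non-zero images of roots are $\pm1,\dots,\pm n$. So $M$ has $2^n$ invariant almost complex structures.

**Proposition 7.1.** *Let $F_n$ be the number of rational numbers in $(0,1]$ with denominator at most $n$. Exactly $2F_n$ invariant almost complex structures on $M$ admit an invariant quasi-Kähler metric. For $n=1,\dots,6$ these numbers are $2,\ 4,\ 8,\ 12,\ 20,\ 24$.*

*Proof.* Up to replacing $J$ by $-J$, we may assume that the roots with image $1$ lie in $P$. In Theorem 6.1, write $\{\alpha(u)\}=s/2$ for these roots, with $0<s<1$. The condition on $u$ is that $ms\notin\mathbb Z$ for $1\le m\le n$. It divides $(0,1)$ into $F_n$ intervals.

The roots with image $m$ lie in $P$ exactly when $\lfloor ms\rfloor$ is even. The sequence $\lfloor ms\rfloor$ starts at $0$ and increases by $0$ or $1$ at each step, so its parities determine it. Hence distinct intervals give distinct structures. ∎
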